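# A short proof of the Bach-flatness criterion for modified Riemannian extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calviño-Louzao, García-Río, Gutiérrez-Rodríguez and Vázquez-Lorenzo proved that the modified Riemannian extension of an affine surface by a parallel endomorphism $T$ is Bach-flat exactly when $T$ is scalar or nilpotent. We give a proof that can be checked by hand. The anti-self-dual Weyl tensor is parallel for an explicit metric connection, and this yields a one-line formula for the Bach tensor. We also give a short derivation of their Bach-flat gradient Ricci solitons that are neither half conformally flat nor conformally Einstein.

## 1. Introduction

Let $\Sigma$ be a connected surface with a torsion-free connection $D$, a $(1,1)$-tensor field $T$ and a symmetric $(0,2)$-tensor field $\Phi$. Let $\Gamma_{ij}^k$ and $\rho^D$ be the Christoffel symbols and Ricci tensor of $D$. On $M=T^*\Sigma$, with projection $\pi$ and canonical coordinates $(x^i,p_i)$, put
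$$\theta=p_i\,dx^i,\qquad \alpha=p_kT^k_i\,dx^i .$$
The *modified Riemannian extension* [3] is the neutral metric
$$g=2\,dx^i\circ dp_i+g_{ij}\,dx^i\circ dx^j,\qquad g_{ij}=\alpha_i\alpha_j-2p_k\Gamma_{ij}^k+\Phi_{ij}.$$

The main theorem of [1] is the following (Theorem 3.1 in the February 2017 arXiv version).

**Theorem 1.** *Let $DT=0$ and let $\Phi$ be arbitrary. Then $g$ is Bach-flat if and only if $T$ is a multiple of the identity or is nilpotent.*

Its application to solitons is [1, Theorem 4.3 and §7.2].

**Theorem 2.** *Let $T\ne0$ be parallel and nilpotent, so that $g$ is Bach-flat. Let $h\in C^\infty(\Sigma)$ and $f=h\circ\pi$.*

*(a) The equation $\operatorname{Hes}f+\rho=\lambda g$ holds for some constant $\lambda$ if and only if*
$$dh(\ker T)=0\quad\text{and}\quad \Phi(T\cdot,T\cdot)=-\operatorname{Hes}^Dh-2\rho^D_{\rm sym}.$$
*In that case $\lambda=0$ and $\|\nabla f\|^2=0$. Such a $\Phi$ exists for every $h$ with $dh(\ker T)=0$.*

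*(b) If $dh\neq0$ and $\rho^D$ is not symmetric at $x_0\in\Sigma$, then such a soliton is neither half conformally flat nor conformally Einstein near any point over $x_0$.*

**Previous proofs.** The proof of Theorem 1 in [1] reports all components of the Bach tensor as the outcome of "a long but straightforward calculation". It then works through cases according to the entries of $T$. The same authors and Gilkey [2, Theorem 1.1] extended the classification to non-parallel $T$ and shortened the case analysis by using Jordan forms. Their proof is the simplest I know. In both directions it still rests on a coordinate computation of the fourth-order Bach tensor, which is not displayed. In [1], Theorem 2(b) is deduced from a componentwise integration of the conformally Einstein equation.

**What is new.** The theorems belong to [1]. The contribution here is their proof, through the following formula. Put
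$$t=\operatorname{tr}T,\qquad \kappa=\det T,\qquad S=T-\tfrac t2I,\qquad \mu=\tfrac{t^2}4-\kappa .$$
Then $S^2=\mu I$, and $t,\kappa,\mu$ are constant when $DT=0$. The tensor $S$ lifts to a skew endomorphism $J$ of $TM$ with $J^2=\mu I$, defined in Step 2 below.

**Proposition 3.** *Let $DT=0$, and let $\rho_0$ be the trace-free Ricci tensor of $g$. The Bach tensor is*
$$B=\tfrac\mu3\,Q-Q(J\cdot,J\cdot),\qquad Q=\rho_0+\tfrac{3\kappa}2\big(\pi^*\Phi-\alpha\otimes\alpha+3\kappa\,\theta\otimes\theta\big).$$

The proof rests on the identity $Tu\wedge Tv=\kappa\,u\wedge v$. It computes only the curvature of a rank-two bundle, and it never differentiates curvature in coordinates. It needs neither coordinates in which $T$ is constant nor the classification of self-dual Walker metrics. No result of [1] or [2] is used.

Two ideas are borrowed. Derdziński [4] found the Bach tensor of a Kähler surface from a half of the Weyl tensor built out of one 2-form. The reduction of the Bach tensor when $\operatorname{div}W$ is a contraction of $W$ with a vector field goes back to Kozameh, Newman and Tod [7]; see also [6].

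## 2. Conventions and standard facts

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R(X,Y,Z,Z')=g(R(X,Y)Z,Z')$ and $\rho_{bc}=g^{ad}R_{abcd}$. The indices $i,j,k,l$ take two values, and $a,b,c,d,e,m$ take four. Bivectors act as skew endomorphisms by
$$(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y.$$

Theorem 1 uses two general facts about oriented neutral four-manifolds.

**(F1)** Every metric connection preserves the orthogonal splitting $\Lambda^2=\Lambda^+\oplus\Lambda^-$. Regard $R$ as a bilinear form on $\Lambda^2$. Then $W^\pm$ is the trace-free part of its restriction to $\Lambda^\pm$, extended by zero. Each $W^\pm$ is totally trace-free and has the symmetries of a curvature tensor.

**(F2)** The Bach tensor $B_{bc}=\nabla^a\nabla^dW_{abcd}+\frac12\rho^{ad}W_{abcd}$ is symmetric and satisfies
$$B_{bc}=2\nabla^a\nabla^dW^-_{abcd}+\rho^{ad}W^-_{abcd}.$$

For (F2) see [8, §2], with the orientation reversed. It is equivalent to $(\nabla^a\nabla^d+\frac12\rho^{ad})(*W)_{abcd}=0$. After division by $\sqrt{\det g}$ this is a rational identity in the 4-jet of $g$, so it holds in neutral as well as Riemannian signature.

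## 3. Proof of Proposition 3 and Theorem 1

### Step 1. The connection modulo the fibres

Put $\partial_i=\partial/\partial x^i$, $\partial^i=\partial/\partial p_i$ and $e_i=\partial_i-\frac12g_{ij}\partial^j$. Then
$$g(e_i,e_j)=g(\partial^i,\partial^j)=0,\qquad g(e_i,\partial^j)=\delta_i^j.$$
Let $V=\ker\pi_*$ and $E=TM/V=\pi^*T\Sigma$. Write $\bar X\in E$ for the class of $X\in TM$.

Since $g(\partial^k,\cdot)=dx^k$, Koszul's formula gives
$$dx^k(\nabla_XY)=-\tfrac12\,\partial^k\big(g(X,Y)\big)$$
for coordinate fields $X,Y$. This vanishes if $X$ or $Y$ is vertical. Hence $V$ is parallel, and $\nabla_X$ induces $(\pi^*D)_X+A_{\bar X}$ on $E$, where
$$A_uv=-\tfrac12\big(p(Tu)\,Tv+p(Tv)\,Tu\big).\tag{1}$$
Contracting $Tu\wedge Tv=\kappa\,u\wedge v$ with $p$ turns this into
$$A_uv=-p(Tu)\,Tv+\tfrac\kappa2\,p(u)\,v-\tfrac\kappa2\,p(v)\,u.\tag{2}$$

The curvature $\bar R$ of $E$ satisfies $R(X,Y,Z,\partial^k)=dx^k(\bar R(X,Y)\bar Z)$. The connection form of $E$ has no $dp$ terms, so $\bar R(\partial^l,X)=\partial^lA_{\bar X}$. By (2),
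$$R(e_i,\partial^l,e_j,\partial^k)=T^l_iT^k_j-\tfrac\kappa2\,\delta^l_i\delta^k_j+\tfrac\kappa2\,\delta^l_j\delta^k_i.\tag{3}$$

### Step 2. The anti-self-dual Weyl tensor

Orient $M$ by $e_1\wedge e_2\wedge\partial^1\wedge\partial^2$. Then $\Lambda^+$ is spanned by $e_1\wedge e_2$, $\partial^1\wedge\partial^2$ and $e_k\wedge\partial^k$. The space $\Lambda^-$ consists of the bivectors
$$J_U=U^i_l\,e_i\wedge\partial^l,\qquad \operatorname{tr}U=0.$$
They act by $J_Ue_j=U^i_je_i$ and $J_U\partial^k=-U^k_l\partial^l$. Thus every element of $\Lambda^-$ preserves $V$ and is determined by the endomorphism it induces on $E$.

Put $J=J_S$ and $\omega=g(J\cdot,\cdot)$. For trace-free $U,U'$ we have
$$\langle J_U,J_{U'}\rangle=-\operatorname{tr}(UU'),\qquad \omega(J_U)=\operatorname{tr}(SU)=\operatorname{tr}(TU),$$
and (3) gives
$$R(J_U,J_{U'})=\operatorname{tr}(TU)\operatorname{tr}(TU')+\tfrac\kappa2\operatorname{tr}(UU').$$
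So $R=\omega\otimes\omega-\frac\kappa2\langle\cdot,\cdot\rangle$ on $\Lambda^-$. The form $\omega$ vanishes on $\Lambda^+$, and the trace of $\omega\otimes\omega$ is $\langle J,J\rangle=-2\mu$. By (F1),
$$W^-=\omega\otimes\omega+\tfrac{2\mu}3\,\Pi,\tag{4}$$
where $\Pi_{abcd}=\frac12(g_{ac}g_{bd}-g_{ad}g_{bc}-\mathrm{vol}_{abcd})$ is the metric of $\Lambda^-$, extended by zero.

### Step 3. A connection for which $W^-$ is parallel

Let $\xi=p_i\partial^i$, the vector field dual to $\theta$. Consider the metric connection
$$\nabla'_X=\nabla_X+\tfrac\kappa2\,X\wedge\xi .$$
The endomorphism $X\wedge\xi$ preserves $V$ and induces $v\mapsto p(v)\bar X$ on $E$. The added term therefore cancels the last term of (2). What remains of $A_{\bar X}$ is a combination of $T$ and $I$, and so commutes with $S$.

Since $DS=0$, it follows that $S$ is parallel for the connection that $\nabla'$ induces on $E$. So $\nabla'_XJ$ is an element of $\Lambda^-$ inducing zero on $E$. Together with (4), this proves
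$$\nabla'J=0,\qquad \nabla'W^-=0.\tag{5}$$

Write $w=W^-$. The second equation says
$$\nabla_ew_{abcd}=\tfrac\kappa2\big[(\xi_aw_{ebcd}-g_{ea}\xi^mw_{mbcd})+\cdots\big],$$
with one such term for each of the four slots. Contract $e$ with $d$. As $w$ is trace-free, the first three slots contribute $\xi^m(w_{cabm}+w_{bcam}+w_{abcm})$, which vanishes by the first Bianchi identity. The fourth contributes $(1-4)\,\xi^mw_{abcm}$. Hence
$$\nabla^dw_{abcd}=-\tfrac{3\kappa}2\,\xi^dw_{abcd}.$$
The same formula holds in the first slot, because $w_{abcd}=w_{dcba}$. Using both in (F2) gives
$$B_{bc}=w_{abcd}\big(\rho^{ad}-3\kappa\,\nabla^a\xi^d+\tfrac92\kappa^2\,\xi^a\xi^d\big).$$

Symmetrizing in $b,c$ leaves $B$ unchanged and replaces $\nabla\xi$ by its symmetric part $\frac12\mathcal L_\xi g$. The flow of $\xi$ rescales $p$, so $\mathcal L_\xi$ multiplies each term of $g$ by its degree in $p$:
$$\mathcal L_\xi g=g+\alpha\otimes\alpha-\pi^*\Phi .$$
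Multiples of $g$ contract to zero with $w$. Therefore $B_{bc}=w_{abcd}Q^{ad}$, with $Q$ as in Proposition 3.

The tensor $Q$ is symmetric. It is also trace-free, since the $dx^i$ span a null plane. Its contraction with $\omega\otimes\omega$ is $-Q(J\cdot,J\cdot)$, and its contraction with $\Pi$ is $\frac12Q$. By (4), Proposition 3 follows. ∎

### Step 4. Sufficiency

If $T$ is a multiple of the identity, then $J=0$ and $\mu=0$, so $B=0$.

If $T$ is nilpotent, then $\kappa=\mu=0$ and $J^2=0$, so $B=-\rho(J\cdot,J\cdot)$. Also $\nabla'=\nabla$, so $J$ is parallel and commutes with every $R(X,Y)$. Thus $R(\cdot,\cdot,JX,JY)=0$, and $R(JX,JY)=0$ by pair symmetry. By cyclicity of the trace,
$$\rho(JY,JZ)=\operatorname{tr}\big(X\mapsto JR(X,JY)Z\big)=\operatorname{tr}\big(X\mapsto R(JX,JY)Z\big)=0.$$
Hence $B=0$.

For nilpotent $T\neq0$ we have shown that $(g,J)$ is null-Kähler in the sense of [5], with parallel $W^-=\omega\otimes\omega$, whatever $\Phi$ is.

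### Step 5. The Ricci tensor

In our null frame, pair symmetry gives
$$\rho(X,Y)=R(e_k,X,Y,\partial^k)+R(e_k,Y,X,\partial^k).$$
Thus $\rho(\partial^i,\partial^j)=0$, and (3) gives $\rho(\partial^l,e_j)=(T^2+\frac\kappa2I)^l_j$. The trace-free part of $T^2=tT-\kappa I$ is $tS$, so
$$Q(\partial^l,e_j)=\rho_0(\partial^l,e_j)=t\,S^l_j.\tag{6}$$

For the remaining components, fix $x_0\in\Sigma$ and choose coordinates with $\Gamma_{ij}^k(x_0)=0$. The first derivatives of $T^i_j$ then vanish at $x_0$. For a constant vector $v$ put
$$e_v=v^ie_i,\qquad a_n=p(T^nv),\qquad L=\tfrac12(T^2+tT).$$
On the fibre over $x_0$ we have $\frac12\rho(e_v,e_v)=\operatorname{tr}\big(u\mapsto\bar R(e_u,e_v)v\big)$, where
$$\bar R(e_u,e_v)v=R^D(u,v)v+e_u(A_vv)-e_v(A_uv)+A_uA_vv-A_vA_uv .$$
The derivatives act only on $p$, by
$$e_u\big(p(z)\big)=-\tfrac12\big(p(Tu)\,p(Tz)+\Phi(u,z)\big).$$
By (1), $A_uv=A_vu$, $A_vv=-a_1Tv$ and $\operatorname{tr}A_v=-p(Lv)$. The last four terms therefore have these traces in $u$:

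| Term | Trace |
|---|---|
| $e_u(A_vv)$ | $\frac12a_2^2+\frac12\Phi(Tv,Tv)$ |
| $-e_v(A_uv)$ | $-\frac14a_1(a_3+ta_2)-\frac12\Phi(v,Lv)$ |
| $A_uA_vv$ | $\frac12a_1(a_3+ta_2)$ |
| $-A_vA_uv=-A_v^2u$ | $-\frac14\big((t^2-2\kappa)a_1^2+2a_1a_3+a_2^2\big)$ |

Adding them and using $a_3=ta_2-\kappa a_1$ gives
$$\rho(e_v,e_v)=\tfrac12\big(a_2^2+(3\kappa-t^2)a_1^2\big)+2\rho^D(v,v)+\Phi(Tv,Tv)-\Phi(v,Lv).\tag{7}$$
Now $g(e_v,e_v)=0$, $\theta(e_v)=a_0$, $\alpha(e_v)=a_1$ and $a_2=ta_1-\kappa a_0$. So the part of $Q(e_v,e_v)$ that is quadratic in $p$ is
$$q(v)=\tfrac12\big(a_2^2-t^2a_1^2+9\kappa^2a_0^2\big)=\kappa\,p(v)\,p(5\kappa v-tTv).\tag{8}$$

### Step 6. Necessity

Suppose that $B=0$ on the fibre over $x_0$ and that $S\ne0$. By Proposition 3 and (6),
$$0=B(\partial^l,e_j)=\tfrac\mu3\,tS^l_j+t(S^3)^l_j=\tfrac43\,\mu t\,S^l_j,$$
so $\mu t=0$.

The quadratic part of $B(e_v,e_v)=0$ says that $q(Sv)=\frac\mu3q(v)$ for all $v$ and $p$. Applying this twice gives
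$$\mu^2q(v)=q(S^2v)=\tfrac19\mu^2q(v).$$
Hence $\mu q=0$, and so $q(Sv)=0$ for all $v$.

Choose $z=Sv\neq0$ and $p$ with $p(z)=1$. Since $tSz=t\mu v=0$, we have $tTz=\frac12t^2z$. Then (8) gives
$$0=q(z)=\kappa\big(5\kappa-\tfrac12t^2\big).$$
If $t=0$, this reads $5\kappa^2=0$. If $\mu=0$, that is $t^2=4\kappa$, it reads $3\kappa^2=0$. Either way $t=\kappa=0$, so $T^2=0$. This proves Theorem 1. ∎

**Remark (non-parallel $T$).** Necessity for arbitrary $T$, proved in [2, Theorem 1.1(2)], follows by rescaling. Centre the coordinates at $x_0$ and pull $g$ back by $(x,p)\mapsto(\varepsilon x,p/\varepsilon)$. As $\varepsilon\to0$, these metrics converge smoothly on compact sets to the extension with $\Gamma=0$, $\Phi=0$ and constant endomorphism $T(x_0)$. If $B$ vanishes over $x_0$, so does the Bach tensor of the limit. By Step 6, $T(x_0)$ is scalar or nilpotent.

## 4. Proof of Theorem 2

Now $T\ne0$ is nilpotent, so $S=T$ and $\operatorname{im}T=\ker T$. By (4) and (5), $J$ and $W^-=\omega\otimes\omega$ are parallel.

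If $Tu\ne0$, then $u,Tu$ is a basis of the tangent plane. The endomorphism $R^D(u,Tu)$ commutes with $T$, so it equals $rI+sT$ for some $r,s$. Taking traces,
$$\rho^D(u,u)=-s,\qquad \rho^D(Tu,u)=-\rho^D(u,Tu)=r,\qquad \rho^D(Tu,Tu)=0.\tag{9}$$
Thus $\rho^D_{\rm sym}(\cdot,T\cdot)=0$, and $\rho^D$ is symmetric exactly when $r=0$.

**(a)** Step 5 and (1) give, with $v=\bar X$,
$$\rho(X,X)=2\rho^D(v,v)+\Phi(Tv,Tv),$$
$$\operatorname{Hes}f(X,X)=\operatorname{Hes}^Dh(v,v)+p(Tv)\,dh(Tv).$$
Both depend only on $\bar X$, so the soliton equation forces $\lambda=0$. Its parts of degree one and zero in $p$ are then exactly the two stated conditions. The gradient $\nabla f=(\partial_ih)\,\partial^i$ is vertical, hence null.

If $dh\circ T=0$, differentiating gives $\operatorname{Hes}^Dh(\cdot,T\cdot)=0$. By (9), the tensor $-\operatorname{Hes}^Dh-2\rho^D_{\rm sym}$ then descends to $T\Sigma/\ker T$, which $T$ identifies with $\operatorname{im}T$. Any symmetric extension from $\operatorname{im}T$ to $T\Sigma$ is a suitable $\Phi$.

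**(b)** Work over the open set where $dh\neq0$ and $\rho^D$ is not symmetric. At a given point choose coordinates with $\partial_2=T\partial_1$ there, so that $e_2=Je_1$.

The endomorphism $\bar R(e_1,e_2)$ commutes with $T$. Since $A$ is trace-free, its trace is $\operatorname{tr}R^D(\partial_1,\partial_2)=2r\ne0$. It therefore has the form $rI+s'T$ and is invertible. The skew endomorphism $R(e_1,e_2)$ acts on $V\cong E^*$ as minus its transpose. Hence
$$R(e_1,Je_1)\ \text{is invertible on }TM.\tag{10}$$

We have $W^-=\omega\otimes\omega\ne0$. The self-dual bivectors $e_1\wedge e_2$ and $e_k\wedge\partial^k$ are orthogonal, so
$$W^+(e_1\wedge e_2,\;e_k\wedge\partial^k)=\operatorname{tr}\bar R(e_1,e_2)=2r\ne0.$$
Thus $g$ is not half conformally flat.

Suppose that $\varphi^{-2}g$ is Einstein on some open set, with $\varphi>0$. The standard conformal change formulas for $\rho$ and $\operatorname{div}W$ (see [7]) give
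$$2\operatorname{Hes}\varphi+\varphi\rho=\sigma g,\qquad \nabla^d\big(\varphi^{-1}W_{abcd}\big)=0$$
for some function $\sigma$. Take the anti-self-dual part of the second equation in $a,b$. Since $W^-=\omega\otimes\omega$ is parallel, we get $d\varphi\circ J=0$. We also have $df\circ J=0$. Differentiating these two relations gives
$$\operatorname{Hes}\varphi(\cdot,J\cdot)=\operatorname{Hes}f(\cdot,J\cdot)=0.$$
As $\rho=-\operatorname{Hes}f$, the first equation now forces $\sigma=0$, so $2\operatorname{Hes}\varphi=\varphi\operatorname{Hes}f$.

Put $Y=2\nabla\varphi-\varphi\nabla f$. Then $\nabla_XY=-d\varphi(X)\,\nabla f$, and so
$$R(X,JX)Y=d\varphi(X)\,\nabla_{JX}\nabla f-d\varphi(JX)\,\nabla_X\nabla f=0.$$
By (10), $Y$ vanishes identically. Then $\nabla Y=0$ gives $d\varphi=0$, whence $Y=-\varphi\nabla f\ne0$. This contradiction proves (b). ∎

**Example.** On $\mathbb R^2$ with coordinates $(x,y)$, let $T\partial_x=\partial_y$ and $T\partial_y=0$. Let $D$ have connection form $y\,(I\,dx+T\,dy)$. This connection is torsion-free, $DT=0$ and $R^D(\partial_x,\partial_y)=-I$. By (9), $\rho^D$ is skew and nowhere zero.

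For $h=x$ we have $\operatorname{Hes}^Dh=-y\,dx^2$, so we may take $\Phi=y\,dy^2$. Hence
$$g=2\,dx\circ dp_1+2\,dy\circ dp_2+(p_2^2-2yp_1)\,dx^2-4yp_2\,dx\circ dy+y\,dy^2,\qquad f=x,$$
is a Bach-flat steady gradient Ricci soliton on $\mathbb R^4$. It is nowhere half conformally flat and nowhere conformally Einstein.
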